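\documentclass[reqno,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\cmax}{\mathscr{C}_{\max}}
\newcommand{\lwc}{\to_{\textit{lwc}}}
\newcommand{\bemph}[1]{\textbf{\textup{#1}}}

\title{Sharpness of percolation on expanding graph sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_n$ be an expanding sequence of finite graphs that converges locally weakly to an infinite random graph with critical probability $p_c$. A giant percolation component is known to appear at $p_c$, but the remaining components can have almost linear size, both below and above $p_c$. We show that this behavior is always carried by an arbitrarily small fraction of the vertices. After deleting $\epsilon|V(G_n)|$ vertices, percolation behaves as it does on the Erd\H{o}s--R\'enyi graph. Below $p_c-\epsilon$ all components have logarithmic size. Above $p_c+\epsilon$ all components except the giant have logarithmic size, and the giant has logarithmic diameter and mixing time $O(\log^2|V(G_n)|)$. We assume no symmetry and no bound on degrees or girth. We also settle, on expanding sequences, the prediction of Karrer, Newman, and Zdeborov\'a that the percolation threshold of a locally tree-like graph is the reciprocal of its top nonbacktracking eigenvalue. The prediction can fail as stated, but it always holds after deleting $o(|V(G_n)|)$ vertices, and for bounded degrees it holds without deletion if the eigenvector is delocalized.
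\end{abstract}

\maketitle

\section{Introduction}

This article concerns the \bemph{sharpness of the percolation phase transition} on large finite graphs that expand. Benjamini, Nachmias, and Peres \cite{BNP} proved that the location of the transition is local: on a sequence of bounded degree expanders, a giant component appears at the critical probability of the local limit. Sarkar \cite{Sarkar} extended this to random limits, and Ren and Sun \cite{RS} to unbounded degrees. These theorems only distinguish linear from sublinear component sizes. On the Erd\H{o}s--R\'enyi graph much more is true. Away from criticality every component other than the giant is logarithmic, and the giant is an expander decorated with small pieces. General expanders do not behave this way. We prove that every expanding sequence does, once an arbitrarily small fraction of its vertices is removed. A similar pruning answers the question, raised in \cite{RS}, of how the threshold is related to the nonbacktracking spectrum.

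\subsection{Statement of main results}

All graphs are simple. Let $G_n=(V_n,E_n)$ be finite graphs, and abbreviate $N\equiv|V_n|$. We write $B_R(v;H)$ for the subgraph of $H$ induced by the vertices within distance $R$ of $v$, and $H-S$ for the graph obtained by deleting the vertex set $S$. Under $\P_p$ each edge is open independently with probability $p$. The open component of $v$ is $\cc(v)$, and $\cmax$ is a largest open component.

\begin{dfn}[local weak convergence]\label{d:lwc}
We write $G_n\lwc(G,\rho)$ if, for every $R$, the rooted ball of radius $R$ around a uniform vertex of $G_n$ converges in law to $B_R(\rho;G)$. The random graph $G$ is always assumed to be connected, locally finite, and infinite. In particular $N\to\infty$.
\end{dfn}

\begin{dfn}[expanding graph sequences]\label{d:expand}
The sequence $G_n$ is \bemph{expanding} if for every $\delta>0$ there is an $L<\infty$ such that, for all large $n$, any two sets of at least $\delta N$ vertices are within distance $L$ of each other.
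\end{dfn}

Bounded degree expanders have this property. So do all the sequences treated in \cite{RS}; see Lemma~\ref{l:RS}.

\begin{dfn}[critical probability]\label{d:pc}
Let $\theta(p)$ be the probability, over both $(G,\rho)$ and the percolation, that $\cc(\rho)$ is infinite. We set $p_c\equiv\sup\{p:\theta(p)=0\}$.
\end{dfn}

Under the hypotheses of \cite{RS} the critical probability of $G$ is almost surely constant, and the constant is $p_c$.

\begin{thm}\label{t:main}
Let $G_n$ be an expanding sequence with $G_n\lwc(G,\rho)$, and let $\epsilon>0$. There are constants $c>0$ and $C<\infty$, and for all large $n$ an induced subgraph $H_n\subseteq G_n$ with at least $(1-\epsilon)N$ vertices and degrees at most $C$, such that percolation on $H_n$ has the following properties.
\begin{itemize}
\item[(i)] If $p\le p_c-\epsilon$, then $\P_p(|\cc(v)|\ge k)\le Ce^{-ck}$ for all $v$ and $k$.
\item[(ii)] If $p\ge p_c+\epsilon$, then $\P_p(|\cmax|<cN)\le Ce^{-cN}$, and for all $v$ and $k$,
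\[\P_p\big(|\cc(v)|\ge k,\ v\notin\cmax\big)\le Ce^{-ck}\,.\]
\item[(iii)] If $p_c+\epsilon\le p\le1-\epsilon$, then the following hold with probability tending to one. Every connected subset $A$ of the open graph $\cmax$ with $C\log N\le|A|\le|\cmax|/2$ has at least $c|A|$ open boundary edges. The graph $\cmax$ has diameter at most $C\log N$, its lazy random walk has mixing time at most $C\log^2N$, and it contains a cycle of length at least $cN$.
\end{itemize}
If the graphs $G_n$ are vertex transitive, one can take $H_n=G_n$.
\end{thm}

\textbf{Thus, on $H_n$ and for $|p-p_c|\ge\epsilon$, every component except the giant has size $O(\log N)$ with high probability.} The subgraph $H_n$ is deterministic and does not depend on $p$. By letting $\epsilon\to0$ slowly, one can delete only $o(N)$ vertices and obtain the bound $g(N)\log N$ at every fixed $p\ne p_c$, for any prescribed $g(N)\to\infty$. We make no claim about the critical window. Compactness gives a version with no reference to a limit.

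\begin{cor}\label{c:every}
For all $d,h,\epsilon>0$ there are $c>0$ and $C<\infty$ with the following property. For every $N$-vertex graph with degrees at most $d$ and Cheeger constant at least $h$, there are a number $p_c\in[0,1]$ and an induced subgraph on at least $(1-\epsilon)N$ vertices for which the bounds \textup{(i)} and \textup{(ii)} of Theorem~\ref{t:main} hold.
\end{cor}

Our second theorem expresses $p_c$ through the spectrum when $G$ is a tree. By \cite{Lyons}, $1/p_c$ is then the essential supremum of the branching number of $G$.

\begin{dfn}[nonbacktracking matrix]\label{d:nb}
The \bemph{nonbacktracking matrix} $\mathbf{B}$ of a finite graph $H$ is indexed by directed edges. Its entry at $((u,v),(v,w))$ is $1$ if $w\ne u$, and all other entries are $0$. Let $\lambda(H)$ be its spectral radius. If $\lambda(H)>0$, choose an irreducible diagonal block of $\mathbf{B}$ with this spectral radius, with left and right Perron vectors $\ell$ and $r$. The \bemph{Perron measure} is the probability measure $\pi(e)\propto\ell(e)r(e)$ on that block. The Perron measures $\pi_n$ of $G_n$ are \bemph{delocalized} if $\pi_n(F_n)\to0$ for all sets $F_n$ of $o(N)$ directed edges.
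\end{dfn}

\begin{thm}\label{t:nb}
Let $G_n$ be an expanding sequence with $G_n\lwc(G,\rho)$, where $G$ is almost surely a tree. Then, with the convention $1/0=\infty$:
\begin{itemize}
\item[(i)] For all sets $S_n\subseteq V_n$ of size $o(N)$, we have $\liminf_n\lambda(G_n-S_n)\ge1/p_c$.
\item[(ii)] There are sets $S_n\subseteq V_n$ of size $o(N)$ with $\lambda(G_n-S_n)\to1/p_c$.
\item[(iii)] If the degrees are uniformly bounded and the Perron measures are delocalized, then $\lambda(G_n)\to1/p_c$.
\end{itemize}
\end{thm}

Neither theorem is true without deleting vertices. Take $3$-regular expanders with girth tending to infinity, so that $p_c=1/2$. On any $m=o(N)$ of their vertices, with $m\to\infty$, superimpose a $4$-regular expander of large girth. The new graphs $G_n$ are bounded degree expanders with the same local limit. However, $\lambda(G_n)\ge3$, and for $1/3<p<1/2$ there is a component of size at least of order $m$, by \cite{BNP} applied to the added graph. In the supercritical regime, Krivelevich, Lubetzky, and Sudakov \cite{KLS} constructed, for every $a<1$, regular expanders of large girth whose second largest percolation component has size at least $N^a$.

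\subsection{Related work}

Alon, Benjamini, and Stacey \cite{ABS} proved that the giant on a bounded degree expander is unique, and that the other components have size at most $N^a$ for some $a<1$. By \cite{KLS} this cannot be improved in general. The density of the giant was identified by Alimohammadi, Borgs, and Saberi \cite{ABoS}. Logarithmic bounds on the small components, and finer properties of the giant, are known for regular graphs of large degree under suitable isoperimetric conditions; see \cite{DEKK,DKKM} and the references there. A path of linear length was found in \cite{KLS} for regular expanders of large girth. For the giant of the Erd\H{o}s--R\'enyi graph, the expansion and mixing bounds in Theorem~\ref{t:main} are due to \cite{BKW,FR08}.

On infinite transitive graphs, the locality of $p_c$ was established by Easo and Hutchcroft \cite{EH}. Exponential decay of finite supercritical clusters was proved in the nonamenable case by Hermon and Hutchcroft \cite{HH}. Supercritical sharpness on all infinite transitive graphs was proved by Diskin, Easo, Radhakrishnan, Sudakov, and Tassion \cite{DERST}. Without transitivity, even subcritical sharpness can fail for unimodular random graphs \cite{BPT}.

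The formula $p_c=1/\lambda$ for locally tree-like networks was proposed by Karrer, Newman, and Zdeborov\'a \cite{KNZ}; see also \cite{HP}. The inequality in Theorem~\ref{t:nb}(i), without deletion, goes back to those papers. Ren and Sun \cite{RS} suggested approaching the formula by comparing $\lambda(G_n)$ with the branching number of the limit. It has been observed in the physics literature that localization of the eigenvector can spoil the formula \cite{PC}, and Theorem~\ref{t:nb}(iii) shows that on bounded degree expanding sequences nothing else can. For thresholds governed by the adjacency spectrum, see \cite{BBCR,CMW}.

Our proofs borrow several ideas. Lemma~\ref{l:sub} is Vanneuville's stochastic comparison \cite{Van}, applied to a subgraph selected by the ghost field. The first step of Proposition~\ref{p:robust} is the sprinkling argument of \cite{AKS,BNP,RS}. Counting contacts between a small cluster and the large one, as in Lemma~\ref{l:volume}, is a method found in \cite{Pete,HH,DERST}, and we pass from cluster tails to isoperimetry as in \cite{Pete}. The step that replaces symmetry is Lemma~\ref{l:prune}. It resembles the usual way of finding an expander inside a graph, with the edge boundary of a set replaced by the cost of disconnecting that set from a ghost field.

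\subsection{Organization}
Section~\ref{s:prelim} collects consequences of local convergence and expansion. Theorem~\ref{t:main} and Corollary~\ref{c:every} are proved in Section~\ref{s:main}, and Theorem~\ref{t:nb} in Section~\ref{s:nb}.

\section{Preliminaries}\label{s:prelim}

From now on $G_n\lwc(G,\rho)$, and except in Lemma~\ref{l:RS} the sequence is assumed to be expanding. We abbreviate $B_R(v)\equiv B_R(v;G_n)$. For a vertex set $Z$, let $\cc(Z)$ be the union of the open components that meet $Z$. A superscript, as in $\P^H_p$, names the graph being percolated.

For $s>0$, the \bemph{ghost field} of intensity $s$ colors each vertex green with probability $1-e^{-s}$, independently of everything else. Hence
\[
\P_p\big(\cc(Z)\text{ has no green vertex}\big)=\E_p\,e^{-s|\cc(Z)|}\,.
\]

\subsection{Consequences of local convergence}

A \bemph{$\gamma$-subgraph} is an induced subgraph of $G_n$ that omits at most $\gamma N$ vertices. A vertex $x$ is \bemph{$(R,M)$-good} for such a subgraph $H$ if $|B_{2R}(x)|\le M$ and $B_R(x)\subseteq H$. By greedy coloring, the good vertices can be divided into $M$ classes so that, within each class, the balls $B_R(x)$ are disjoint.

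\begin{lem}\label{l:good}
For all $R$ and $\delta>0$ there are $M<\infty$ and $\gamma>0$ such that, for large $n$ and every $\gamma$-subgraph $H$, all but $\delta N$ vertices of $G_n$ are $(R,M)$-good for $H$.
\end{lem}

\begin{proof}
As $G$ is locally finite, we can choose $M$ so that for large $n$ at most $\delta N/2$ vertices have $|B_{2R}(x)|>M$. Any other vertex $x$ that is not good lies in $B_R(z)$ for an omitted vertex $z$, and $|B_R(z)|\le|B_{2R}(x)|\le M$. There are at most $M\gamma N$ such $x$. Take $\gamma=\delta/(2M)$.
\end{proof}

\begin{lem}\label{l:typical}
Let $p<p_c$ and $\eta,\gamma>0$. There is a $k\ge1$ such that, for large $n$, all but $\gamma N$ vertices $v$ satisfy $\P^{G_n}_p(|\cc(v)|>k)\le\eta/2$.
\end{lem}

\begin{proof}
The probability depends only on $B_k(v)$. Its average over $v$ therefore converges to the corresponding probability for $(G,\rho)$, which decreases to $\theta(p)=0$ as $k\to\infty$. Apply Markov's inequality.
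\end{proof}

\subsection{Consequences of expansion}

\begin{lem}\label{l:paths}
For every $\delta>0$ there are $L,M<\infty$ and $\gamma>0$ such that the following holds for large $n$. Let $H$ be a $\gamma$-subgraph, and let $A,A'\subseteq V(H)$ have at least $\delta N$ vertices each. Then all but $\delta N/2$ vertices $x$ of $G_n$ are $(L,M)$-good and have $B_L(x)\cap A\ne\varnothing$. Moreover, $A$ and $A'$ are joined by at least $\delta N/(2M)$ disjoint paths of length at most $L$, each inside the ball $B_L(x)$ of a good vertex. In particular,
\begin{equation}\label{e:join}
\P^H_\sigma\big(\text{no open path joins $A$ to $A'$}\big)\le\exp\{-\sigma^L\delta N/(2M)\}\,.
\end{equation}
\end{lem}

\begin{proof}
Take $L$ from Definition~\ref{d:expand} with $\delta/4$ in place of $\delta$. Fewer than $\delta N/4$ vertices are at distance more than $L$ from $A$, so the first claim follows from Lemma~\ref{l:good}. At least $\delta N/2$ vertices of $A'$ are therefore good and within distance $L$ of $A$. At least $\delta N/(2M)$ of them have disjoint balls, and each of these balls contains a suitable path.
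\end{proof}

\begin{cor}\label{c:basic}
We have $p_c<1$. If $|S_n|=o(N)$, then $G_n-S_n$ is expanding and $G_n-S_n\lwc(G,\rho)$.
\end{cor}

\begin{proof}
The second statement follows from Lemmas~\ref{l:good} and \ref{l:paths}. For the first, apply Lemma~\ref{l:paths} with $\delta=1/3$ and $H=G_n$. The balls of good vertices contain at most $M^2N$ edges in total. If $1-p=1/(24M^3)$, then with probability at least $3/4$ fewer than $N/(6M)$ of these edges are closed. On this event any two sets of $N/3$ or more vertices are joined by an open path, which forces $|\cmax|\ge N/3$. Local convergence now gives $\theta(p)\ge1/4$.
\end{proof}

The next lemma only serves to compare our hypotheses with those of \cite{RS}.

\begin{lem}\label{l:RS}
Suppose $\E\deg\rho<\infty$. Suppose also that for each $\delta>0$ there is a $c_\delta>0$ such that, for large $n$, every partition of $V_n$ into two sets of size at least $\delta N$ is crossed by at least $c_\delta N$ edges. Then $G_n$ is expanding.
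\end{lem}

\begin{proof}
Let $D_n$ be the degree of a uniform vertex. Choose $k_n\to\infty$ so slowly that $\E(D_n;D_n<k_n)\to\E\deg\rho$. The variables $D_n\mathbf{1}\{D_n<k_n\}$ are then uniformly integrable. Let $Y$ consist of the vertices of degree at least $k_n$ and their neighbors. Then $|Y|=o(N)$ by Lemma~\ref{l:good}, whose proof does not use expansion. By uniform integrability, only $o(N)$ edges leave $Y$.

Suppose $A$ and $A'$ have size at least $\delta N$ and are at distance more than $L$, where $L$ is fixed. For $0\le j<L$, at least $c_{\delta/2}N$ edges leave the union of $Y$ with the $j$-neighborhood of $A$. All but $o(N)$ of them avoid $Y$ and join vertices at distances $j$ and $j+1$ from $A$. For large $n$ at most $(\E\deg\rho+1)N$ edges avoid $Y$, so $L\le2(\E\deg\rho+1)/c_{\delta/2}$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We prune $G_n$ twice. The first pruning (\S\ref{ss:sub}) handles the subcritical regime, and its effect survives further deletions. The second (\S\ref{ss:super}) handles the supercritical regime, using a large deviation bound proved in \S\ref{ss:robust}. The two are combined in \S\ref{ss:assemble}, and part (iii) is proved in \S\ref{ss:geometry}.

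\subsection{Subcritical percolation regime}\label{ss:sub}

\begin{lem}\label{l:sub}
Let $H$ be any finite graph, let $s>0$ and $p,\eta\in(0,1)$, and put
\[U\equiv\big\{v:\E^H_p\,e^{-s|\cc(v)|}\ge1-\eta\big\}\,.\]
Then percolation with parameter $(1-\eta)p$ on the induced subgraph $H[U]$ satisfies $\E\,e^{s|\cc(v)|}\le1/(1-\eta)$ for every $v\in U$.
\end{lem}

\begin{proof}
Run $p$-percolation on $H$ with a ghost field of intensity $s$, and let $F$ be the event that $\cc(v)$ has no green vertex. Explore the component of $v$ within $H[U]$. At each step, query an unqueried edge $e=xy$ with $x$ in the explored set $X$ and $y\in U\setminus X$, and add $y$ to $X$ if $e$ is open. Colors are not revealed.

Fix the history before $e$ is queried. Let $F_0$ be the event that $X$ reaches no green vertex using open unqueried edges other than $e$, and let $F_y$ be the same event for $y$. If $e$ is closed then $F$ coincides with $F_0$, and if $e$ is open it coincides with $F_0\cap F_y$. Both $F_0$ and $F_y$ are decreasing in the edges and colors, and $\P(F_y)\ge1-\eta$ because $y\in U$. By Harris's inequality,
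\[
\P(e\text{ open}\mid\text{history},F)
=\frac{p\,\P(F_0\cap F_y)}{p\,\P(F_0\cap F_y)+(1-p)\P(F_0)}
\ge p\,\frac{\P(F_0\cap F_y)}{\P(F_0)}\ge(1-\eta)p\,.
\]
Coupling the queries one at a time, we find that the law of $\cc(v)$ given $F$ dominates the component of $v$ in $(1-\eta)p$-percolation on $H[U]$. The moment in the statement is therefore at most
\[
\E^H_p\big(e^{s|\cc(v)|}\mid F\big)
=\frac{\E^H_p\big(e^{s|\cc(v)|}e^{-s|\cc(v)|}\big)}{\P(F)}\le\frac1{1-\eta}\,.\qedhere
\]
\end{proof}

\subsection{Robustness of the giant}\label{ss:robust}

\begin{ppn}\label{p:robust}
Let $p_c<p_1<1$. There is an $\alpha\in(0,1)$ such that for every $\delta>0$ there are $\gamma,c_1>0$ with the following property. For large $n$, every $\gamma$-subgraph $H$, and every $p\ge p_1$:
\begin{itemize}
\item[(a)] If $S\subseteq V(H)$ and $|S|\ge\delta N$, then $\P^H_p(S\text{ meets no component of size at least }\alpha N)\le e^{-c_1N}$.
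\item[(b)] $\P^H_p(\text{two distinct components have size at least }\delta N)\le e^{-c_1N}$.
\end{itemize}
\end{ppn}

\begin{proof}
Fix $p_0\in(p_c,p_1)$, define $\sigma$ by $1-p_1=(1-p_0)(1-\sigma)^2$, and put $\alpha=\theta(p_0)/6$. Write the $p$-percolation as a union $\omega_0\cup\omega_1\cup\omega_2$ of independent percolations, with parameters $p_0$, $\sigma$, and at least $\sigma$. Call an event \emph{likely} if, for small enough $\gamma$ and large $n$, it fails with probability at most $e^{-c'N}$, where $c'>0$ does not depend on $n$, $H$, $p$, or $S$.

We first show that $\omega_0\cup\omega_1$ is likely to have a component of size at least $\alpha N$. By \eqref{e:join} there is a $c_0>0$ such that two given sets of size at least $\alpha N$ fail to be joined in $\omega_1$ with probability at most $e^{-c_0N}$. Fix an integer $R\ge2/c_0$. By Lemma~\ref{l:good}, we can arrange that all but $\alpha N$ vertices are $(R,M')$-good, for some $M'$. Let $X$ count the good vertices whose $\omega_0$-component has at least $R$ vertices. This property of $x$ is determined by the edges of $B_R(x)$, so local convergence gives $\E X\ge4\alpha N$ for large $n$. Within each of the $M'$ classes of good vertices the indicators are independent. By Hoeffding's inequality, it is likely that $X\ge3\alpha N$.

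Condition on such an $\omega_0$. If all components of $\omega_0\cup\omega_1$ are smaller than $\alpha N$, then the $\omega_0$-components of size at least $R$ can be split into two families, each covering at least $\alpha N$ vertices, that are not joined in $\omega_1$. There are at most $2^{N/R}$ splittings, so this has probability at most $e^{-c_0N/2}$.

Now condition on $\omega_0\cup\omega_1$ having a component $A$ with $|A|\ge\alpha N$, and apply Lemma~\ref{l:paths} with $\min\{\alpha,\delta\}$ in place of $\delta$. Part (a) follows from \eqref{e:join} applied to $\omega_2$.

For (b), let $W$ be the set of $(L,M)$-good vertices $x$ such that $B_L(x)$ meets $A$. At most $\delta N/2$ vertices lie outside $W$. Divide $W$ into $M$ classes with disjoint balls. If two components have size at least $\delta N$, then one of them avoids $A$ and contains at least $\delta N/(2M)$ vertices from a single class. Fix a class and a vertex $v$. Explore the component of $v$ one vertex at a time, revealing $\omega_2$ on the edges incident to the vertex being processed. When the exploration first reaches a ball $B_L(x)$ of the class, no edge inside that ball has been revealed; reveal them all at that moment. With conditional probability at least $\sigma^{2L}$ they join the point of entry to $A$. So the component of $v$ avoids $A$ and meets $m$ balls of the class with probability at most $(1-\sigma^{2L})^m$. Take $m=\lceil\delta N/(2M)\rceil$ and sum over $v$ and over the classes.
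\end{proof}

\subsection{Supercritical percolation regime}\label{ss:super}

Proposition~\ref{p:robust} only concerns sets of linear size. The next lemma transfers such a bound to small sets, at the price of deleting some vertices. Both lemmas in this subsection hold for arbitrary finite graphs.

\begin{lem}\label{l:prune}
Let $H$ be a finite graph, let $p\in(0,1)$ and $s,a>0$, and let $0\le k_1\le k_2$. Suppose that
\[
\E^H_p\,e^{-s|\cc(S)|}<e^{-a|S|}\qquad\text{whenever }k_1<|S|\le k_2\,.
\]
Then there is a set $S_0$ with $|S_0|\le k_1$ such that
\[
\E^{H-S_0}_p\,e^{-s|\cc(T)|}\le e^{-a|T|}\qquad\text{for all }T\subseteq V(H)\setminus S_0\text{ with }|T|\le k_2-k_1\,.
\]
\end{lem}

\begin{proof}
Put $q(S)\equiv\E^H_pe^{-s|\cc(S)|}$, and let $S_0$ maximize $e^{a|S|}q(S)$ among sets with $|S|\le k_2$. The empty set has value $1$, so the hypothesis forces $|S_0|\le k_1$. For $T$ as in the statement, maximality gives
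\begin{equation}\label{e:max}
q(S_0\cup T)\le e^{-a|T|}q(S_0)\,.
\end{equation}
Now condition on $\cc(S_0)=K$. The edges of $H-K$ are still independent, and $\cc(S_0\cup T)$ is the disjoint union of $K$ with the components of $T\setminus K$ in $H-K$. Since $H-K$ is a subgraph of $H-S_0$,
\[
q(S_0\cup T)=\sum_K\P^H_p\big(\cc(S_0)=K\big)e^{-s|K|}\,\E^{H-K}_pe^{-s|\cc(T\setminus K)|}
\ge q(S_0)\,\E^{H-S_0}_pe^{-s|\cc(T)|}\,.
\]
Comparing with \eqref{e:max} proves the lemma.
\end{proof}

When $a$ is much larger than $s$, this conclusion says that a fixed set is very likely to be connected to many more vertices than it contains. At a slightly larger parameter, this excludes components of intermediate size.

\begin{lem}\label{l:volume}
Let $H$ be a finite graph and $0<p<p'\le1$. Let $0<\kappa\le1$ satisfy $\kappa\log\frac1{1-p}\le p'-p$. Suppose that $\E^H_pe^{-s|\cc(T)|}\le e^{-ak}$ for all sets $T$ of size $k$. Then for every vertex set $Z$,
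\[
\P^H_{p'}\big(|\cc(Z)|=k\big)\le2e^{(s-\kappa a/2)k}\,.
\]
\end{lem}

\begin{proof}
Take the standard monotone coupling $\omega\subseteq\omega'$ of the two percolations, and a ghost field of intensity $s$. Write $\cc'(Z)$ for the union of the $\omega'$-components meeting $Z$. Let $F$ be the event that $\cc'(Z)$ has size $k$ and no green vertex, so that
\[\P(F)=e^{-sk}\,\P^H_{p'}(|\cc(Z)|=k)\,.\]
For a vertex set $T$, let $J(T)$ count the edges from $T$ to vertices that are $\omega$-connected to a green vertex within $H-T$. Put $m=ak/(2\log\frac1{1-p})$. We split $F$ according to whether $J(\cc'(Z))$ is less than $m$.

\emph{Few contacts.} Let $|T|=k$. The variable $J(T)$ is independent of the colors in $T$ and of the edges touching $T$. If $T$ has no green vertex and the $J(T)$ counted edges are $\omega$-closed, then $T$ is not $\omega$-connected to a green vertex. The hypothesis therefore gives
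\[
e^{-sk}(1-p)^m\,\P(J(T)<m)\le e^{-ak}\,.
\]
The event $\{\cc'(Z)=T\}$ depends only on the edges touching $T$. Hence
\[
\P\big(F,\,J(\cc'(Z))<m\big)=\sum_{|T|=k}\P\big(\cc'(Z)=T\big)\,e^{-sk}\,\P(J(T)<m)\le(1-p)^{-m}e^{-ak}=e^{-ak/2}\,.
\]

\emph{Many contacts.} Let $W$ be the set of vertices that are $\omega$-connected to a green vertex. On $F$, the set $\cc'(Z)$ is disjoint from $W$, and $J(\cc'(Z))$ is the number of edges between $\cc'(Z)$ and $W$. Condition on the colors, on $W$, and on the restriction of $\omega'$ to $H-W$. This determines the union $T'$ of the $\omega'$-components of $Z$ in $H-W$. The edges leaving $W$ are $\omega$-closed, and they are conditionally independent, each being $\omega'$-closed with probability $(1-p')/(1-p)\le e^{-(p'-p)}$. On $F$ we have $T'=\cc'(Z)$, and all edges from $T'$ to $W$ are $\omega'$-closed. Hence
\[
\P\big(F,\,J(\cc'(Z))\ge m\big)\le e^{-(p'-p)m}\le e^{-\kappa ak/2}\,.
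\]
Adding the two bounds and multiplying by $e^{sk}$ completes the proof.
\end{proof}

\subsection{Construction of the subgraph}\label{ss:assemble}

\begin{proof}[Proof of Theorem~\ref{t:main} parts (i) and (ii)]
Decreasing $\epsilon$ only strengthens the theorem, so by Corollary~\ref{c:basic} we may assume $p_c+\epsilon<1$. Set $p_1=p_c+\epsilon/2$, take $\alpha$ from Proposition~\ref{p:robust}, and put
\[
\kappa=\min\bigg\{1,\frac{\epsilon}{2\log\frac1{1-p_1}}\bigg\}\,,\qquad\beta=\frac{\kappa\alpha}{16}\,.
\]
Let $\gamma_2,c_2$ be the constants given by Proposition~\ref{p:robust} for $\delta=\beta/16$. Put $\delta_1=\min\{\epsilon,\beta,\gamma_2\}/2$, and let $\gamma_1,c_1$ be the constants given by the same proposition for $\delta=\delta_1$. Finally put $\gamma_0=\min\{\gamma_1,\delta_1\}$. Throughout, $n$ is large.

\emph{First pruning.} Choose $D$ so that at most $\gamma_0N/2$ vertices have degree greater than $D$. If $p_c<\epsilon$, then (i) is vacuous and we put $U=V_n$. Otherwise, apply Lemma~\ref{l:typical} with $p=p_c-\epsilon/2$, $\eta=\epsilon/2$, and $\gamma=\gamma_0/2$, and put $s_0=\eta/(2k)$. Since
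\[
1-\E_pe^{-s_0|\cc(v)|}\le\P_p(|\cc(v)|>k)+s_0k\,,
\]
the set $U$ defined by Lemma~\ref{l:sub}, for the graph $G_n$ and intensity $s_0$, omits at most $\gamma_0N/2$ vertices. As $(1-\eta)p\ge p_c-\epsilon$, that lemma and Markov's inequality prove (i) for every subgraph of $G_n[U]$. Let $H$ be induced by the vertices of $U$ whose degree in $G_n$ is at most $D$. It is a $\gamma_0$-subgraph.

\emph{Second pruning.} Put $s=c_1$ and $a=4s/\kappa$, so that $a\beta=s\alpha/4$. If $S\subseteq V(H)$ and $\delta_1N<|S|\le\beta N$, then by Proposition~\ref{p:robust}(a),
\[
\E^H_{p_1}e^{-s|\cc(S)|}\le e^{-c_1N}+e^{-s\alpha N}<e^{-s\alpha N/4}\le e^{-a|S|}\,.
\]
Lemma~\ref{l:prune} provides a set $S_0$ with $|S_0|\le\delta_1N$, and we define $H_n\equiv H-S_0$. This graph omits at most $2\delta_1N\le\min\{\epsilon,\gamma_2\}N$ vertices of $G_n$. Since $\beta-\delta_1\ge\beta/2$, Lemma~\ref{l:volume} shows that for all $p\ge p_c+\epsilon$,
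\begin{equation}\label{e:gap}
\P^{H_n}_p\big(|\cc(Z)|=k\big)\le2e^{-sk}\qquad\text{for all }Z\subseteq V(H_n)\text{ and }k\le\beta N/2\,.
\end{equation}
Since $H_n$ is a $\gamma_2$-subgraph, Proposition~\ref{p:robust} also gives
\begin{equation}\label{e:unique}
\P^{H_n}_p\big(|\cmax|<\alpha N\big)\le e^{-c_2N}\,,\qquad
\P^{H_n}_p\big(\text{two components have size}\ge\beta N/16\big)\le e^{-c_2N}\,.
\end{equation}
If $v\notin\cmax$ and $|\cc(v)|\ge k$, then either $k\le|\cc(v)|\le\beta N/2$, or two components are larger than $\beta N/2$. So \eqref{e:gap} and \eqref{e:unique} prove (ii).

\emph{Transitive graphs.} The vertex set of $H$ is nonempty and invariant under automorphisms, so $H=G_n$ when $G_n$ is transitive. The inequality of van den Berg and Kahn \cite{BK} states that, for percolation with arbitrary edge probabilities and a fixed vertex $g$, the function $q(S)=\P(S\not\leftrightarrow g)$ satisfies
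\[q(S)q(S')\le q(S\cup S')q(S\cap S')\,.\]
Representing the ghost field by edges to an extra vertex $g$, we can apply it to the function $q$ of Lemma~\ref{l:prune}. The union of two maximizers in that lemma has size at most $2\delta_1N\le\beta N$, so it is again a maximizer. There is therefore a unique largest maximizer, which we take as $S_0$. It is invariant under automorphisms and is not all of $V_n$, so it is empty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:every}]
Suppose that for each $j$ some graph violates the claim with $c=1/j$ and $C=j$. The sizes of these graphs tend to infinity, because the bounds are trivial for graphs of bounded size. The graphs are connected and have bounded degrees, so a subsequence converges locally weakly to an infinite graph. The bound on the Cheeger constant makes this subsequence expanding, which contradicts Theorem~\ref{t:main}.
\end{proof}

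\subsection{Geometry of the giant}\label{ss:geometry}

We use two known results. The first is due to Fountoulakis and Reed \cite{FR07}. For lazy random walk on a connected graph with stationary law $\nu$, the mixing time is at most a universal constant times
\[\sum_{j=1}^{\lceil\log_2(1/\min\nu)\rceil}\Phi_j^{-2}\,.\]
Here $\Phi_j$ is the least ratio of edge boundary to degree sum among connected sets $A$ with $2^{-j-1}\le\nu(A)\le2^{-j}$, and $\Phi_j=1$ if there is no such set. The second is due to Krivelevich \cite{Kriv}. If a graph has more than $k$ vertices, and every set $A$ with $k/2\le|A|\le k$ has at least $t\ge2$ neighbors outside $A$, then the graph has a cycle of length at least $t+1$.

\begin{proof}[Proof of Theorem~\ref{t:main} part (iii)]
We keep the notation of \S\ref{ss:assemble} and work on $H_n$. Let $b>0$ be a small constant. Since $p\le1-\epsilon$, closing $j$ open edges multiplies the probability of a configuration by at least $\epsilon^j$. We will also use that $(eD/(b\epsilon))^b\to1$ as $b\to0$.

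\emph{Small sets.} Suppose that a set $A$ of size $k\le\beta N/2$ is connected by open edges and has at most $bk$ open boundary edges. Closing those edges turns $A$ into a component $\cc(v)$. Given $v$ and the new configuration, the closed edges can be chosen in at most $(eD/b)^{bk}$ ways. By \eqref{e:gap}, such a set exists with probability at most
\[
N\Big(\frac{eD}{b\epsilon}\Big)^{bk}2e^{-sk}\le2Ne^{-sk/2}\,,
\]
if $b$ is small. With high probability, then, there is no such set with $(4/s)\log N\le k\le\beta N/2$.

\emph{Large sets.} Let $\zeta=\min\{\beta/16,\alpha/(2D)\}$. Suppose that $\cmax$ can be divided into two parts, each of size at least $\zeta N$, with at most $bN$ open edges between them. Closing these edges breaks $\cmax$ into at most $bN+1$ components, each contained in one part. Each part contains either a component of size at least $\beta N/16$, or a union of components of total size in $[\zeta N,\beta N/8]$. So in the new configuration, either two components have size at least $\beta N/16$, or some set $Z$ with $|Z|\le bN+1$ has $\zeta N\le|\cc(Z)|\le\beta N/8$. By \eqref{e:gap} and \eqref{e:unique}, the original event has probability at most
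\[
\Big(\frac{eD}{b\epsilon}\Big)^{bN}\Big(e^{-c_2N}+2N^2(e/b)^{bN}e^{-s\zeta N}\Big)\,,
\]
which tends to zero if $b$ is small.

Now assume that neither kind of set exists and that $|\cmax|\ge\alpha N$. The isoperimetric claim in (iii) follows at once. A ball in $\cmax$ reaches size $(4/s)\log N$ within $O(\log N)$ steps. After that it grows by a factor of at least $1+b/D$ per step, until it contains more than half of $\cmax$. This bounds the diameter.

For the mixing time, a set of stationary measure at most $1/2$ omits at least $(|\cmax|-1)/D\ge\zeta N$ vertices of $\cmax$. If it is connected and has at least $(4/s)\log N$ vertices, its ratio of edge boundary to degree sum is therefore at least $b/D$. For a smaller connected set, the ratio is at least the reciprocal of its degree sum, and that sum is $O(\log N)$. Summing over dyadic scales gives $\sum_j\Phi_j^{-2}=O(\log^2N)$.

Finally, let $k=\lceil\beta N/4\rceil$. Every $A\subseteq\cmax$ with $k/2\le|A|\le k$ has at least $bN/D$ outside neighbors in the open graph. Krivelevich's theorem gives the long cycle.
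\end{proof}

Since $H_n\subseteq G_n$, the last conclusion needs no deletion.

\begin{cor}\label{c:cycle}
For every $p>p_c$ there is a $c>0$ such that, with probability tending to one, percolation on $G_n$ contains a cycle of length at least $cN$.
\end{cor}

\section{Proof of Theorem~\ref{t:nb}}\label{s:nb}

\subsection{Lower bound}
This part does not use that $G$ is a tree.

\begin{proof}[Proof of Theorem~\ref{t:nb} part (i)]
Suppose the claim fails. As $p_c<1$, there are $p\in(p_c,1)$ and $\eta>0$ such that $p\lambda(G_n-S_n)\le1-\eta$ along a subsequence. The nonbacktracking matrix $\mathbf{B}$ of $G_n-S_n$ has at most $N^2$ rows. The expected number of open cycles of length $k$ is therefore at most
\[p^k\operatorname{tr}\mathbf{B}^k\le N^2(1-\eta)^k\,.\]
So with high probability there is no open cycle of linear length. This contradicts Corollary~\ref{c:cycle}, which applies to $G_n-S_n$ by Corollary~\ref{c:basic}.
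\end{proof}

\subsection{Upper bounds}
We construct a test vector from the message passing equations of \cite{KNZ}, with a ghost field added. Let $\mathbf{B}$ now be the nonbacktracking matrix of $G_n$.

\begin{lem}\label{l:message}
Let $0<p<p_c$ and $\eta,\gamma\in(0,1)$. For large $n$ there are a vector $m$ indexed by the directed edges of $G_n$, with entries in $(0,1]$, and a set $S$ of at most $\gamma N$ vertices, such that $m_{(u,v)}\le\eta$ whenever $v\notin S$, and
\begin{equation}\label{e:super}
(\mathbf{B}m)_e\le\frac{m_e}{(1-\eta)p}\qquad\text{whenever }m_e\le\eta\,.
\end{equation}
\end{lem}

\begin{proof}
Take $k$ from Lemma~\ref{l:typical}, applied with $\gamma/2$, and put $s=\eta/(2k)$. Define an increasing map $\Psi$ on vectors with entries in $[0,1]$ by
\[
\Psi(m)_e\equiv1-e^{-s}\prod_{f:\mathbf{B}_{ef}=1}(1-pm_f)\,.
\]
Starting from the all-ones vector $\mathbf{1}$, the iterates decrease to a fixed point $m$, whose entries are at least $1-e^{-s}>0$. If $m_e\le\eta$, then
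\[
p(\mathbf{B}m)_e\le-\sum_{f:\mathbf{B}_{ef}=1}\log(1-pm_f)\le-\log(1-m_e)\le\frac{m_e}{1-\eta}\,,
\]
which is \eqref{e:super}.

Suppose $B_k(v)$ is a tree, and take a ghost field of intensity $s$. By induction on the depth, $\Psi^k(\mathbf{1})_{(u,v)}$ is the probability that an open path from $v$ that avoids $u$ reaches either depth $k$ or a green vertex at depth less than $k$. Therefore
\[
m_{(u,v)}\le\Psi^k(\mathbf{1})_{(u,v)}\le\P^{G_n}_p(|\cc(v)|>k)+sk\,.
\]
The right-hand side is at most $\eta$ for all but $\gamma N/2$ vertices $v$. Since $G$ is a tree, only $o(N)$ of the balls $B_k(v)$ are not trees. Let $S$ consist of the exceptional vertices of both kinds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nb} part (ii)]
If $p_c=0$, take $S_n=\varnothing$ and use part (i). Otherwise apply Lemma~\ref{l:message}. The restriction of $m$ to $G_n-S$ is a positive vector, and it satisfies the inequality in \eqref{e:super} at every directed edge, for the nonbacktracking matrix of $G_n-S$. Hence
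\[\lambda(G_n-S)\le\frac1{(1-\eta)p}\,.\]
Let $p\uparrow p_c$ and $\eta,\gamma\downarrow0$ slowly with $n$. The resulting sets $S_n$ have size $o(N)$ and satisfy $\limsup_n\lambda(G_n-S_n)\le1/p_c$. Part (i) gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nb} part (iii)]
Let $D$ bound the degrees, so that $p_c\ge1/D>0$. Write $\lambda=\lambda(G_n)$, which is positive for large $n$ by part (i). On the block chosen in Definition~\ref{d:nb}, the matrix
\[P_{ef}\equiv\frac{\mathbf{B}_{ef}\,r(f)}{\lambda\,r(e)}\]
is stochastic, with stationary law $\pi_n$. For any positive vector $m$ and any $e$ in the block, Jensen's inequality gives
\[
\log(\mathbf{B}m)_e\ge\sum_{f:P_{ef}>0}P_{ef}\log\frac{m_f}{P_{ef}}
=\log\lambda+\log r(e)+\sum_{f:P_{ef}>0}P_{ef}\log\frac{m_f}{r(f)}\,.
\]
Averaging over $\pi_n$ and using stationarity, we obtain
\begin{equation}\label{e:entropy}
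\log\lambda\le\sum_e\pi_n(e)\log\frac{(\mathbf{B}m)_e}{m_e}\,.
\end{equation}

Fix $0<p<p_c$ and $\eta\in(0,1)$. By delocalization there is a $\gamma>0$ such that, for large $n$, every set of at most $D\gamma N$ directed edges has $\pi_n$-measure at most $\eta$. Take $m$ from Lemma~\ref{l:message}. At most $D\gamma N$ directed edges have $m_e>\eta$, and on these $(\mathbf{B}m)_e/m_e\le D/\eta$. On all other edges \eqref{e:super} holds. So \eqref{e:entropy} gives
\[
\log\lambda\le\log\frac1{(1-\eta)p}+\eta\log\frac D\eta
\]
for large $n$. Letting $\eta\downarrow0$ and $p\uparrow p_c$, we get $\limsup_n\lambda(G_n)\le1/p_c$. Part (i) with $S_n=\varnothing$ completes the proof.
\end{proof}

\end{document}
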